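\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\logrig}{\textup{log-rig}}
\newcommand{\tube}[1]{{]}#1{[}}
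\DeclareMathOperator{\Spec}{Spec}

\title{Overconvergent de Rham-Witt cohomology for fine log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare log-rigid cohomology with rational overconvergent Hyodo-Kato cohomology for every fine log scheme of finite type over the standard log point of a perfect field of positive characteristic. The log scheme need not be quasi-projective, log smooth, reduced or saturated. The overconvergent Hyodo-Kato complex always computes the summand of log-rigid cohomology on which Frobenius is bijective, which is also the summand on which monodromy is nilpotent. We give a necessary and sufficient condition on the log structure for the complementary summand to vanish on all open subsets. For proper log schemes we compare the overconvergent and the usual complex term by term.
\end{abstract}

\section{Introduction}

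Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$ and $K=W[1/p]$. Rigid cohomology is defined by embedding a variety into a space of characteristic zero, and one would like to compute it by a complex attached to the variety itself. For smooth quasi-projective $X$, Davis, Langer and Zink \cite{DLZ11} achieved this with their overconvergent de Rham-Witt complex:
\[
R\Gamma_{\rig}(X/K)\cong R\Gamma(X,W^\dagger\Omega^\bullet_{X/k}\otimes\Q).
\]
Lawless \cite{Law18} extended this to smooth varieties that are not quasi-projective, and Matsuue \cite{Mat17} to smooth quasi-projective varieties with a simple normal crossings divisor.

Now let $S_0=(\Spec k,\N)$ be the standard log point and $\mathfrak S_0=(\mathrm{Spf}\,W,\N,1\mapsto0)$. Gregory and Langer \cite[Theorem 1.1]{GL20} introduced an overconvergent Hyodo-Kato complex and proved that
\begin{equation}\label{GL}
R\Gamma_{\logrig}(Y/\mathfrak S_0)\cong R\Gamma(Y,W^\dagger\omega^\bullet_{Y/k}\otimes\Q)
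\end{equation}
when $Y$ is semistable and quasi-projective. The left side is Grosse-Kl\"onne's log-rigid cohomology \cite{Gro05}. They expect quasi-projectivity to be superfluous.

Both sides of \eqref{GL} make sense for every fine log scheme of finite type over $S_0$, and we determine their relation in this generality. They are not always isomorphic. If $p\nmid m$, then $Y=\Spec k[x]/(x^m)$, with log structure generated by $x$ and structure map $1\mapsto x^m$, is log \'etale over $S_0$. In degree zero the left side is $K[x]/(x^m)$ and the right side is $K$.

We show that such roots of the log structure of the base are the only obstruction. Write $\overline M=M_Y/\cO_Y^\times$ additively, and let $\rho$ be the image of $1\in\N$. Consider the following condition, in which $\xi$ runs through the points of $Y$.
\[
(\ast)\qquad\text{If }u\in\overline M_\xi\text{ and }eu\in\N\rho\text{ for some }e\geq1\text{ prime to }p,\text{ then }u\in\N\rho.
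\]

\begin{Theorem}\label{main}
Let $Y$ be a fine log scheme of finite type over $S_0$. There is a functorial morphism
\[
c_Y:R\Gamma_{\logrig}(Y/\mathfrak S_0)\longrightarrow R\Gamma(Y,W^\dagger\omega^\bullet_{Y/k}\otimes\Q),
\]
commuting with Frobenius $\phi$ and monodromy $N$, with the following properties.
\begin{itemize}
\item[(a)] For every $q$ there is a decomposition $H^q_{\logrig}(Y/\mathfrak S_0)=H^q_{\mathrm{bij}}\oplus H^q_{\mathrm{nil}}$. On $H^q_{\mathrm{bij}}$, $\phi$ is bijective and $N$ is nilpotent. On $H^q_{\mathrm{nil}}$, $\phi$ is nilpotent and $N$ is bijective. The map $c_Y$ kills $H^q_{\mathrm{nil}}$ and induces
\[
H^q_{\mathrm{bij}}\xrightarrow{\ \sim\ }\mathbb H^q(Y,W^\dagger\omega^\bullet_{Y/k}\otimes\Q).
\]
\item[(b)] The map $c_U$ is a quasi-isomorphism for every open $U\subset Y$ if and only if $Y$ satisfies $(\ast)$.
\end{itemize}
\end{Theorem}

For fine and saturated $Y$, condition $(\ast)$ says that no prime other than $p$ divides $\rho$ in any $\overline M_\xi$. Thus \eqref{GL} holds for all semistable varieties, for all fine and saturated log smooth schemes of Cartier type, and for normal crossings fibres whose multiplicities are powers of $p$. It also holds for every scheme of finite type over one of these with the pulled back log structure, however singular it is.

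In the last section we treat the proper case.

\begin{Theorem}\label{proper}
Let $Y$ be a proper fine log scheme over $S_0$. For all $i$ and $q$ the map
\[
H^q(Y,W^\dagger\omega^i_{Y/k})\otimes\Q\longrightarrow H^q(Y,W\omega^i_{Y/k})\otimes\Q
\]
is an isomorphism. These spaces are the part of $H^{i+q}_{\mathrm{bij}}$ with slopes in $[i,i+1)$.
\end{Theorem}

The proof of Theorem \ref{main} filters both sides by the strata of the log structure, in place of the weight filtration used in \cite{GL20}. The strata can be arbitrarily singular, so we first need descent for overconvergent Witt differentials. We then show that the Hyodo-Kato complex computes the log de Rham cohomology of the \emph{reduced} tube, and we analyse the nilradical separately.

Several ingredients have earlier sources. Berthelot, Bloch and Esnault \cite{BBE07} used alterations to compare $W\cO\otimes\Q$ with rigid cohomology on singular varieties. Ertl and Miller \cite{EM19} proved $h$-descent for sections of $W\Omega^i\otimes\Q$, and for its cohomology assuming resolution of singularities. Step 1 of Proposition \ref{uniform} is a quantitative form of Morrow's pro-descent for the cotangent complex \cite{Mor16}, with derived thickenings as in \cite{KST18}. Expressing overconvergence by linearly growing pole orders is also the idea of D'Addezio's edged crystalline cohomology \cite{DAd}. The link between multiplicities and non-unipotent monodromy is classical over $\mathbb C$ \cite{Ste76,IKN05}. For comparisons of the completed complex with log-crystalline cohomology in log smooth situations, see \cite{Mat17,HS18}.

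We assume familiarity with \cite{Ill79} and \cite{DLZ11}. Schemes over $k$ are of finite type. As in \cite{Gro05}, log structures have charts in the Zariski topology. Limits and fibres of complexes are taken in the derived $\infty$-category, and $|p|=1/p$.

\section{Log-rigid cohomology}\label{logrig}

A \emph{chart} $(A,P)$ consists of a finitely generated $k$-algebra $A$, a fine monoid $P$ with an element $\rho$, and a homomorphism $P\to A$, $u\mapsto x^u$, with $x^\rho=0$. It makes $Y=\Spec A$ a log scheme over $S_0$. Put $L=P^{\gp}/\Z\rho$.

\begin{Def}
A \emph{frame} is a chart in which $L$ is free and $\rho$ has infinite order, together with a finite set of generators $y_1,\dots,y_b$ of $A$.
\end{Def}

A frame gives an exact closed immersion of $Y$ into
\[
\mathfrak Z=\Spec W[P][y_1,\dots,y_b]/(x^\rho),
\]
whose weak completion is log smooth over $\mathfrak S_0$. Let $\tube Y$ be the dagger tube. If $p,g_1,\dots,g_r$ generate the ideal of $Y$, then $\tube Y$ is the increasing union of the dagger affinoids $[Y]_\eta=\{|g_a|\le\eta\text{ for all }a\}$, where $\eta\in p^{\Q}$ and $|p|\le\eta<1$. For complexes with coherent terms we therefore have $R\Gamma(\tube Y,-)=R\varprojlim_\eta\Gamma([Y]_\eta,-)$. We put $[Y]=[Y]_{|p|}$. A finite closed covering of $Y$ gives an admissible open covering of its tube \cite[\S2.2]{LS07}.

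The log de Rham complex is $\omega^\bullet=\cO\otimes\bigwedge^\bullet(L\oplus\bigoplus_j\Z\,dy_j)$, and by definition
\[
R\Gamma_{\logrig}(Y/\mathfrak S_0)=R\Gamma(\tube Y,\omega^\bullet).
\]
This does not depend on the embedding \cite[Lemma 1.4]{Gro05}. Frobenius is induced by $x^u\mapsto x^{pu}$, $y_j\mapsto y_j^p$. Using $P^{\gp}$ in place of $L$ gives a complex $\tilde\omega^\bullet$. With $\theta=d\log\rho$, the operator $N$ is the connecting map of
\begin{equation}\label{sesrig}
0\to\omega^\bullet[-1]\xrightarrow{\wedge\theta}\tilde\omega^\bullet\to\omega^\bullet\to0.
\end{equation}

We make this functorial in the manner of \cite{Bes00}. For any chart, choose finite generating sets $\Sigma\subset P$ and $\Theta\subset A$. The inverse image of $P$ in $\Z\rho\oplus\Z^\Sigma$, together with $\Theta$, is a frame for the same log scheme. The colimit of the resulting complexes over the directed set of pairs $(\Sigma,\Theta)$ is a functor $\cR(A,P)$, and all transition maps are quasi-isomorphisms.

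A functor $\cF$ of charts defines a sheaf $\cF_Y$ on every fine $Y$. It is associated with
\begin{equation}\label{sheafify}
U\longmapsto\varinjlim_P\cF(\cO(U),P),
\end{equation}
where $U$ is affine and $P$ runs through the finitely generated submonoids of $M_Y(U)$ containing $\rho$. If $P_0$ is a chart near $\xi$, the monoids generated by the image of $P_0$ and a finitely generated group of units are cofinal in $M_\xi$, and they are charts near $\xi$. So if $\cF$ depends only on the associated log scheme, $\cF_Y$ can be computed from any one chart. In particular, $\cR_Y$ is $R\mathrm{sp}_*\omega^\bullet$ on every framed open, with two frames compared through their product. Hence $R\Gamma(Y,\cR_Y)$ is the log-rigid cohomology of $Y$.

Without log structures, the same construction gives Berthelot's rigid cohomology \cite[Theorem 5.1]{Gro00}. We use three known properties of it.
\begin{itemize}
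\item[(R1)] It is finite dimensional \cite{Gro02}.
\item[(R2)] On separated schemes it has cohomological descent for \'etale and for proper hypercoverings \cite{CT03,Tsu03}, and hence for the $h$-topology.
\item[(R3)] The cohomology of a smooth scheme with support in a closed point is nonzero, by purity \cite[\S5]{Ber97}.
\end{itemize}

Finally, let $M$ be a finitely generated $P^{\gp}$-graded $K[P]/(x^\rho)$-module. It defines a complex of coherent sheaves $M\omega^\bullet$, with $dm=m\,d\log w$ for $m$ of weight $w$, and this construction is exact in $M$. Homogeneous primes of $K[P]$ correspond to faces of $P$. So $M$ has a finite filtration with quotients $x^uK[\tau]$, where $\tau$ is a face and $P\setminus\tau$ acts by zero. We call these quotients the \emph{pieces} of $M$.

For $\ell\in\mathrm{Hom}(L,\Q)$, let $\iota_\ell$ be contraction with $\ell$. Then
\begin{equation}\label{cartan}
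d\iota_\ell+\iota_\ell d=\nabla_\ell,\qquad\text{where $\nabla_\ell$ is multiplication by $\ell(w)$ in weight $w$.}
\end{equation}
In particular, $x^uK[\tau]\omega^\bullet$ is contractible if $u$ is not in the span $\tau_\Q$ of $\tau$ in $L\otimes\Q$: take $\ell(\tau)=0$ and $\ell(u)=1$. These remarks also apply to absolute log de Rham complexes, with $P^{\gp}$ in place of $L$, whether or not we divide by $x^\rho$.

\section{The overconvergent Hyodo-Kato complex}\label{complex}

Let $S=k[y_1,\dots,y_b]$. The group $W_n\Omega^i_S$ is graded by weights in $\N[1/p]^b$ \cite{Ill79,LZ04}. It is spanned by the homogeneous elements
\begin{equation}\label{gens}
V^{m_0}[\mu_0]\,dV^{m_1}[\mu_1]\cdots dV^{m_i}[\mu_i],
\end{equation}
where the $\mu_l$ are monomials with coefficients in $k$. This element has degree $\sum_lp^{-m_l}\deg\mu_l$. Given a surjection $S\to A$, an element of $W_n\Omega^i_A$ has \emph{degree at most $d$} if it has a lift all of whose homogeneous components have degree at most $d$. By \eqref{gens}, a homomorphism of algebras multiplies degrees by at most a constant independent of $n$.

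An element $(\alpha_n)\in W\Omega^i_S$ is overconvergent in the sense of \cite{DLZ11} exactly when $\deg\alpha_n=O(n)$. By definition, $W^\dagger\Omega^i_A$ is the image of $W^\dagger\Omega^i_S$ in $W\Omega^i_A$.

For a chart $(A,P)$, let $W_n\omega^\bullet$ and $W_n\tilde\omega^\bullet$ be Matsuue's log de Rham-Witt complexes, over $S_0$ and over $k$ with the trivial log structure respectively. They are the initial log $F$-$V$-procomplexes, and they depend only on the associated log scheme \cite[\S3]{Mat17}. We need the following consequence of \cite[Proposition 4.3]{Mat17}.
\begin{itemize}
\item[(M)] Give $S$ the log structure generated by the $y_j$ with $j\in J$. In weight $w$, its log de Rham-Witt complex over $k$ is the tensor product of $(W_n\Omega^\bullet_S)_w$ with the exterior algebra on those $d\log y_j$, $j\in J$, for which $w_j=0$.
\end{itemize}

\begin{Def}
The \emph{overconvergent Hyodo-Kato complex} $W^\dagger\omega^\bullet_{(A,P)}$ is the subalgebra of $W\omega^\bullet_{(A,P)}$ generated by $d\log P$ and the image of $W^\dagger\Omega^\bullet_A$. We define $W^\dagger\tilde\omega^\bullet_{(A,P)}$ in the same way. The sheaves $W^\dagger\omega^\bullet_{Y/k}$ and $W^\dagger\tilde\omega^\bullet_{Y/k}$ are obtained by \eqref{sheafify}.
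\end{Def}

By (M), $W^\dagger\omega^\bullet_{(A,P)}$ is the image of the overconvergent complex of any log polynomial algebra mapping onto $(A,P)$. For semistable $Y$ we therefore recover the complex of Gregory and Langer \cite[\S3.1, Proposition 3.2]{GL20}. We abbreviate
\[
\cW^\bullet=W^\dagger\Omega^\bullet\otimes\Q,\qquad
\cL^\bullet=W^\dagger\omega^\bullet\otimes\Q,\qquad
\tilde\cL^\bullet=W^\dagger\tilde\omega^\bullet\otimes\Q.
\]

Absolute Frobenius acts in degree $i$ by $\phi=p^iF$. Let $R$ be the restriction map and $\psi=RV$. At every finite level and in the limit,
\begin{equation}\label{psi}
\phi\psi=\psi\phi=p^{i+1}.
\end{equation}
The operator $\psi$ preserves overconvergence, so $\phi$ is bijective on $\cW^i$, $\cL^i$ and $\tilde\cL^i$. A finite universal homeomorphism has an inverse up to a power of Frobenius, so it induces an isomorphism on $\cW^i$. In particular, $\cW^i$ does not see nilpotents.

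For $Z$ closed in an affine scheme $X$, the map $\cW^i(X)\to\cW^i(Z)$ is surjective. We write $\cW^i(X,Z)$ for its kernel.

\subsection{The comparison morphism}\label{morphism}

Fix a frame, and let $B=\cO(\mathfrak Z)$. Define $\kappa:B\to W^\dagger(A)$ by $x^u\mapsto[x^u]$ and $y_j\mapsto[y_j]$. We have $\kappa(g_a)=V\gamma_a$ with $\gamma_a\in W^\dagger(A)$, so $F\kappa(g_a)=p\gamma_a$. Overconvergent power series over $W$ can be evaluated in $W^\dagger(A)$ \cite[\S2]{DLZ12}. Hence $F\kappa$ extends to a homomorphism
\[
B[z_1,\dots,z_r]^\dagger/(pz_a-g_a)\to W^\dagger(A),\qquad z_a\mapsto\gamma_a.
\]
Inverting $p$ and composing with $F^{-1}$ extends $\kappa$ to $\Gamma([Y],\cO)\to\cW^0(A)$. By $p$-adic continuity, this extension does not depend on the $g_a$. Sending $d\log u$ to $d\log u$ and $dy_j$ to $d[y_j]$ gives a map of complexes, since the chain rule can be checked at each finite level. We obtain
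\[
c:R\Gamma(\tube Y,\omega^\bullet)\to R\Gamma([Y],\omega^\bullet)=\Gamma([Y],\omega^\bullet)\to\cL^\bullet(A,P).
\]
It commutes with $\phi$ and with the maps of frames used in \S\ref{logrig}. So it gives a functorial map $\cR_Y\to\cL^\bullet_Y$ for every fine $Y$, and hence $c_Y$. The same construction applies to $\tilde\omega^\bullet$ and $\tilde\cL^\bullet$.

Without log structures we get $c:R\Gamma_{\rig}(\Spec A)\to\cW^\bullet(A)$. Here the construction works for any pair $(B,\kappa)$ in which $B$ is the weak completion of a smooth $W$-algebra and $\kappa:B\to W^\dagger(A)$ is a $W$-algebra map lifting a surjection onto $A$. Any two pairs map to their weakly completed tensor product. So all pairs give the same morphism in the derived category.

\section{Descent for overconvergent Witt differentials}\label{descent}

In this section schemes are separated and have no log structure.

\begin{Def}
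An \emph{excision square} consists of a projective morphism $g:X'\to X$, a closed subscheme $Z\subset X$ with inverse image $Z'$, and a finite group $G$ acting on $X'$ over $X$. We require that $X'\setminus Z'\to X\setminus Z$ be a $G$-torsor, and that either $G=1$ or $X'$ be smooth over $k$.
\end{Def}

\begin{Lemma}\label{induction}
Suppose that a property of projective $k$-schemes holds for smooth ones, descends along finite universal homeomorphisms, and holds for $X$ whenever it holds for $X'$, $Z$ and $Z'$ in an excision square. Then it holds for all projective $k$-schemes.
\end{Lemma}

\begin{proof}
We use induction on the dimension, and then on the number of components. We may assume that $X$ is reduced. If it is reducible, let $X'$ be one component and $Z$ the union of the others.

If $X$ is integral, de Jong \cite[5.13, 5.15]{dJ97} gives a smooth projective alteration $X'\to X$ and a finite group $G\subset\mathrm{Aut}(X'/X)$ such that $k(X')^G/k(X)$ is purely inseparable. For large $s$, the algebra $\{a\in k(X')^G:a^{p^s}\in\cO_X\}$ defines a finite universal homeomorphism $X''\to X$ with $k(X'')=k(X')^G$. Since $X'$ is normal, it maps to $X''$. This map is a $G$-torsor outside a closed subset of smaller dimension.
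\end{proof}

\subsection{Bounded torsion}

A sequence of groups or sheaves indexed by $n$ is \emph{negligible} if a single nonzero integer kills all its terms. A sequence of maps is an \emph{isogeny} if its kernels and cokernels are negligible.

Write $B^i_n\subset Z^i_n\subset\Omega^i$ for the higher boundaries and cycles, and put $\gr^n=\ker(R:W_{n+1}\Omega^i\to W_n\Omega^i)$. On smooth algebras over a perfect field there are the following natural exact sequences \cite[0.2.2, I.3.4, I.3.9, I.3.11]{Ill79}:
\begin{gather}
\begin{gathered}
0\to Z_1^i\to\Omega^i\to B_1^{i+1}\to0,\qquad 0\to B_n^i\to Z_n^i\xrightarrow{C^n}\Omega^i\to0,\\
0\to B_1^i\to B_{n+1}^i\xrightarrow{C}B_n^i\to0,\\
0\to\Omega^i/B_n^i\to\gr^n\to\Omega^{i-1}/Z_n^{i-1}\to0,
\end{gathered}\label{Ill1}\\
\begin{gathered}
0\to\gr^n\to W_{n+1}\Omega^i\xrightarrow{p}W_{n+1}\Omega^i,\\
0\to B_n^{i+1}\to W_{n+1}\Omega^i/p\to Z_n^i\to0.
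\end{gathered}\label{Ill2}
\end{gather}
The last one comes from $p=VF$ and the isomorphisms $W_n\Omega^i/F\cong B^{i+1}_n$ and $W_{n+1}\Omega^i/V\cong Z_n^i$. Since the Cartier operator $C:Z_1^i\to\Omega^i$ is surjective, for $n\ge1$ we also have an exact sequence
\begin{equation}\label{zigzag}
0\to Z^i_n\to(Z_1^i)^{\oplus n}\to(\Omega^i)^{\oplus(n-1)}\to0.
\end{equation}
Its maps are $\alpha\mapsto(\alpha,C\alpha,\dots,C^{n-1}\alpha)$ and $(\alpha_l)\mapsto(C\alpha_l-\alpha_{l+1})$.

For a functor $\cF$ on polynomial $\mathbb F_p$-algebras, let $L\cF$ be its left derived functor on simplicial $\mathbb F_p$-algebras. Thus $L\Omega^j$ is the derived exterior power of the cotangent complex. It has coherent cohomology sheaves on our schemes, because $k$ is perfect. The sequences \eqref{Ill1} are linear over the Witt vectors after the usual Frobenius twists. Starting from $B_1^0=0$, they give the following d\'evissage.
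\begin{itemize}
\item[(D)] $LW_n\Omega^i$ is built from the $F^m_*L\Omega^j$, with $m\geq0$ and $j\le i$, by finitely many extensions and cones.
\end{itemize}
So $LW_n\Omega^i_X$ is a quasi-coherent complex on $W_nX$ in degrees $\le0$, and it equals $W_n\Omega^i_X$ if $X$ is smooth. Its $\mathcal H^0$ is always $W_n\Omega^i_X$, because $W_\bullet\Omega^\bullet$ is a left adjoint and so commutes with reflexive coequalisers.

By \eqref{psi}, a map of simplicial rings with an inverse up to a power of Frobenius induces isogenies on the cohomology of $LW_n\Omega^i$. This applies to finite universal homeomorphisms. It also applies to square-zero extensions, which can be represented by termwise surjections with square-zero kernel. Using the Postnikov tower, we get the same conclusion for $B\to\pi_0B$ whenever $B$ has bounded homotopy.

We write $R\Gamma(X,Z;-)$ for the fibre of $R\Gamma(X,-)\to R\Gamma(Z,-)$.

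\begin{Proposition}\label{uniform}
For an excision square with $X=\Spec A$ affine, and fixed $i$ and $q$, the maps
\[
H^q(X,Z;LW_n\Omega^i)\to H^q(X',Z';LW_n\Omega^i)^G
\]
form an isogeny.
\end{Proposition}

\begin{proof}
Let $f_1,\dots,f_r$ generate the ideal of $Z$. They make $A$ an algebra over $T=\mathbb F_p[t_1,\dots,t_r]$. Put $I_m=(t_1^m,\dots,t_r^m)$, and let $X_m$ and $X'_m$ be the derived base changes to $T/I_m$. With $hG$ denoting derived invariants, set
\[
O_\cF(m)=\mathrm{fib}\bigl(R\Gamma(X,X_m;L\cF)\to R\Gamma(X',X'_m;L\cF)^{hG}\bigr).
\]
Call a sequence of functors $(\cF_n)$ \emph{uniform} if for each $q$ there is an $e\geq 1$ such that
\[
H^qO_{\cF_n}(m+e)\to H^qO_{\cF_n}(m)
\]
is zero for all $m$ and $n$. Uniform sequences are closed under shifts and cones. They are also closed under $(\cF_n)\mapsto(\cF_n^{\oplus a_n})$, for arbitrary integers $a_n\ge0$.

\emph{Step 1: the constant sequence $\Omega^j$ is uniform.} The cotangent complex of $T/I_m$ over $T$ is $(I_m/I_m^2)[1]$. So the transitivity triangles give a finite filtration of $O_{\Omega^j}(m)$, natural in $m$, whose graded pieces are shifts of
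\[
D^{j-a}\otimes^L_TQ_{a,m}\qquad(0\le a\le j).
\]
Here $D^l$ is the fibre of $L\Omega^l_A\to R\Gamma(X',L\Omega^l)^{hG}$, $Q_{0,m}=I_m$, and for $a\geq1$, $Q_{a,m}$ is the $a$-th divided power of the free $T/I_m$-module $I_m/I_m^2$.

Each cohomology module $H$ of $D^l$ is finitely generated over $A$ and supported on $Z$. If $G\ne1$, this uses that $X'$ is smooth, so that $R\Gamma(X',L\Omega^l)$ is bounded. Hence $I_eH=0$ for some $e$. The modules $Q_{a,m}$ have Koszul resolutions of length at most $r$, on which the map $Q_{a,m+e}\to Q_{a,m}$ is given by matrices with entries in $I_e$. So this map is zero on $\mathrm{Tor}^T_*(H,-)$. At most $r+1$ such Tor groups contribute to a given $H^q(D^l\otimes_T^LQ_{a,m})$, and the claim follows.

\emph{Step 2: the sequence $W_n\Omega^i\otimes^L\Z/p$ is uniform.} By \eqref{Ill1} and induction on $j$, the constant sequences $B_1^j$ and $Z_1^j$ are uniform. By \eqref{zigzag}, so is $(Z_n^j)_n$. By \eqref{Ill1}, so are $(B_n^j)_n$ and $(\gr^n)_n$. Now apply \eqref{Ill2}.

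\emph{Step 3: bounding the torsion.} Put $H_n(m)=H^qO_{W_n\Omega^i}(m)$. By Step 2 there is an $e$, independent of $m$ and $n$, such that $H_n(m+e)$ maps into $pH_n(m)$. Therefore the image of $H_n(p^s)\to H_n(1)$ lies in $p^{\lfloor(p^s-1)/e\rfloor}H_n(1)$.

On the other hand, $\phi^s$ maps $I_1$ into $I_{p^s}$. So the endomorphism $\phi^s$ of $H_n(1)$ factors through $H_n(p^s)\to H_n(1)$. Together with \eqref{psi}, this gives
\[
p^{s(i+1)}H_n(1)\subset p^{\lfloor(p^s-1)/e\rfloor}H_n(1).
\]
Choose $s$, independently of $n$, so that the exponent on the right is strictly larger. Since $H_n(1)$ is killed by $p^n$, it is killed by $p^{s(i+1)}$.

\emph{Step 4: conclusion.} Suppose $G\ne1$. Then $R\Gamma(X',X_1';L\Omega^j)$ is bounded, by the filtration of Step 1. The d\'evissage of Step 2 bounds the amplitude of $R\Gamma(X',X'_1;LW_n\Omega^i)\otimes^L\Z/p$ independently of $n$. The same then holds before reduction modulo $p$, as the cohomology is killed by $p^n$. Higher group cohomology is killed by $|G|$. So $H^q((-)^{hG})\to H^q(-)^G$ is an isogeny on these complexes.

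Finally, $X_1$ and $X_1'$ have bounded homotopy, and their underlying schemes are $Z$ and $Z'$. Replacing them by $Z$ and $Z'$ changes the cohomology by isogenies. The proposition now follows from Step 3.
\end{proof}

\begin{Corollary}\label{underived}
Fix $i$.
\begin{itemize}
\item[(a)] For every $X$ and every $q<0$, the sequence $\mathcal H^q(LW_n\Omega^i_X)$ is negligible.
\item[(b)] For $f\in A$, the kernels of $W_n\Omega_A^i\to W_n\Omega^i_{A/f}\times W_n\Omega^i_{A_f}$ are negligible. In particular, $\ker(W_n\Omega^i_A\to W_n\Omega^i_{A_f})$ is killed by $p^e[f]$ for some $e$ independent of $n$.
\item[(c)] For every excision square, $H^q(X,Z;W_n\Omega^i)\to H^q(X',Z';W_n\Omega^i)^G$ is an isogeny.
\end{itemize}
\end{Corollary}

\begin{proof}
Consider the following property of a projective scheme $X$: (a) holds, and there is a morphism $\pi:\tilde X\to X$ from a smooth projective scheme such that $W_n\Omega^i_X\to\pi_*W_n\Omega^i_{\tilde X}$ has negligible kernel. It holds for smooth $X$ and descends along finite universal homeomorphisms.

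Restrict an excision square to an affine open of $X$. Proposition \ref{uniform} gives a sequence, exact up to negligible groups,
\[
H^{q-1}(Z')^G\to H^q(X)\to H^q(X')^G\oplus H^q(Z),
\]
with coefficients in $LW_n\Omega^i$. Assume the property for $X'$, $Z$ and $Z'$. The sequence for $q<0$ gives (a) for $X$. The sequence for $q=0$ shows that we can take $\tilde X=\tilde X'\sqcup\tilde Z$. By Lemma \ref{induction}, the property always holds. This proves (a), which is a local statement.

For (b), embed $\Spec A$ as an open subscheme of a projective $X$. On each connected component of $\pi^{-1}(\Spec A)$, the function $f$ is either zero or invertible on a dense open set. On a smooth scheme, restriction of $W_n\Omega^i$ to a dense open set is injective, because the outer terms in the last sequence of \eqref{Ill1} are locally free. So a form vanishing on $A/f$ and on $A_f$ is killed by $\pi^*$.

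Part (c) follows from (a) and Proposition \ref{uniform}, using a finite affine covering of $X$.
\end{proof}

\subsection{Growth conditions}

Put
\[
\Pi^i(A)=\Q\otimes\Bigl\{(\alpha_n)\in\prod_{n\ge1}W_n\Omega^i_A:\deg\alpha_n=O(n)\Bigr\}.
\]
No compatibility between the $\alpha_n$ is imposed.

A line bundle $\cE$ on $X$ has a Teichm\"uller lift $[\cE]$ to $W_nX$. For projective $X$ and a section $h$ of $\cE$, let $X_h$ be the locus where $h\neq0$, and put
\[
D(X,h)=\Q\otimes\varinjlim_{m}\ \prod_{n\geq1}R\Gamma(X,W_n\Omega^i\otimes[\cE]^{mn}).
\]
The transition maps are multiplication by $[h]^n$ on the $n$-th factor.

\begin{Lemma}\label{growth}
(a) The functor $\Pi^i$ is a Zariski sheaf on affine schemes, and its higher cohomology on them vanishes.

(b) If $\cE$ is ample or globally generated, there is a natural isomorphism $D(X,h)\cong R\Gamma(X_h,\Pi^i)$.
\end{Lemma}

\begin{proof}
(a) For $f\in A$ put $\mathbf f=([f]^n)_n\in\Pi^0(A)$. We claim that $\Pi^i(A)[1/\mathbf f]\to\Pi^i(A_f)$ is bijective. It is injective by Corollary \ref{underived}(b). For surjectivity, add $f^{-1}$ to the generators of $A$, and apply the identity
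\[
V^m[af^{-l}]=[f]^{-e}\,V^m[af^{p^me-l}],\qquad e=\lceil l/p^m\rceil,
\]
to each factor of \eqref{gens}. If $\alpha\in W_n\Omega^i_{A_f}$ has degree at most $d\in\N$, this shows that $[f]^{d+2i+2}\alpha$ comes from an element of $W_n\Omega^i_A$ of degree $O(d+1)$, uniformly in $n$. The claim follows.

Now suppose that $\sum_{j=1}^ra_jf_j=1$. In $W_n(k[t_1,\dots,t_r])$, the element $[t_1+\dots+t_r]^{rn}$ is a sum of terms $V^m[\mu]$ with $\deg\mu=rnp^m$. Each term is divisible by some $[t_j]^n$, with a cofactor of degree $(r-1)n$. Substituting $t_j=a_jf_j$ shows that the $\mathbf f_j$ generate the unit ideal of $\Pi^0(A)$. So the augmented \v Cech complex of every finite covering by principal opens is exact. This proves (a).

(b) Suppose first that $\cE$ is ample, and put $X_h=\Spec A$. After replacing $h$ by a power, we may assume that $X\subset\PP=\PP^b$ with $b\ge1$, that $\cE=\cO(1)$, and that $h$ is the coordinate $y_0$.

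For $j\le i$, the complex $L\Omega^j_X$ and the fibre of $\Omega^j_\PP\to L\Omega^j_X$ lie in degrees $\le0$ and have coherent cohomology. By Serre vanishing there is a $d_0\geq0$ such that their twists by any $d\geq d_0$ have no hypercohomology in positive degrees. This property, with the same $d_0$, is preserved by $F_*$, extensions and cones. By (D) it holds with $W_n\Omega^i$ in place of $\Omega^j$, for all $n$.

By Corollary \ref{underived}(a), a single integer, independent of $n$ and $d\geq d_0$, therefore kills $H^q(X,W_n\Omega^i(d))$ for $q>0$, and also the cokernel of
\[
H^0(\PP,W_n\Omega^i(d))\to H^0(X,W_n\Omega^i(d)).
\]
So $D(X,h)$ is concentrated in degree zero and is a quotient of $D(\PP,h)$. Division by powers of $[h]$ maps it to $\Q\otimes\prod_nW_n\Omega^i_A$, and this map is injective by Corollary \ref{underived}(b).

By the weight grading, sections of $W_n\Omega^i_\PP(d)$ have degree at most $d$ on $\PP_h$. Conversely, clearing denominators as in (a) shows that every form of degree at most $d-2i-2$ extends to such a section. So the image of $D(X,h)$ is $\Pi^i(A)$.

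Now let $\cE$ be globally generated. Choose finitely many sections $s_a$ of ample bundles with no common zero, and put $s_I=\prod_{a\in I}s_a$. The Koszul complex of the sections $[s_a]^{mn}$ is locally contractible. Tensor it with $W_n\Omega^i\otimes[\cE]^{mn}$, and take cohomology, the product over $n$ and the colimit over $m$. This identifies $D(X,h)$ with the \v Cech complex of the $D(X,hs_I)$, $I\ne\emptyset$. By the ample case and (a), that complex is $R\Gamma(X_h,\Pi^i)$. The identification is compatible with enlarging the family $(s_a)$. So it is independent of the family, and compatible with closed subschemes and with automorphisms of $(X,\cE,h)$.
\end{proof}

\begin{Proposition}\label{excision}
(a) The functor $\cW^i$ is a Zariski sheaf on affine schemes, and its higher cohomology on them vanishes.

(b) Take an excision square in which $X$ is projective or $G=1$, or the restriction of such a square to an open subset of $X$. Then $H^q(X,Z;\cW^i)\cong H^q(X',Z';\cW^i)^G$.

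(c) For closed subschemes $X_1$ and $X_2$ of an affine scheme, the following sequence is exact:
\[
0\to\cW^i(X_1\cup X_2)\to\cW^i(X_1)\oplus\cW^i(X_2)\to\cW^i(X_1\cap X_2)\to0.
\]
\end{Proposition}

\begin{proof}
We first prove (b) and (c) for $\Pi^i$. Let $X$ be projective and $h$ a section of a very ample bundle $\cE$. Use a finite affine covering of $X$ that trivialises $\cE$. It shows that Corollary \ref{underived}(c) remains true after twisting by $[\cE]^d$, with a bound independent of $d$. Lemma \ref{growth}(b) then gives (b) over $X_h$. The opens $X_h$ form a basis stable under intersection, so (b) holds over all opens.

If $G=1$, we may assume that $X$ is affine. We reduce to the projective case by taking projective closures of $X$, $X'$ and $Z$, and adding the hyperplane at infinity to $Z$. Part (c) is the case $X=X_1\cup X_2$, $X'=X_1$, $Z=X_2$.

All the assertions for $\cW^i$ now follow once we show that
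\begin{equation}\label{1-R}
0\to\cW^i(A)\to\Pi^i(A)\xrightarrow{1-R}\Pi^i(A)\to0
\end{equation}
is exact. A form can be lifted along $R$ without increasing its degree. So we can solve $\alpha_n-R\alpha_{n+1}=\beta_n$ recursively, and $1-R$ is surjective for every $A$. For a polynomial ring $S$, its kernel is $\cW^i(S)$ by definition.

Let $S\to A$ be surjective, and let $J=\ker(\Pi^i(S)\to\Pi^i(A))$. By (c) for $\Pi^i$, the difference of the two projections maps $\Pi^i(S\times_AS)$ onto $J$. Hence $1-R$ is surjective on $J$. By the snake lemma, the kernel of $1-R$ on $\Pi^i(A)$ is the image of $\cW^i(S)$, which is $\cW^i(A)$.
\end{proof}

\section{Comparison with rigid cohomology}\label{rigid}

This section computes the graded pieces that occur in \S\ref{comparison}.

\begin{Proposition}\label{nonlog}
For every affine $k$-scheme $X$, the map $c:R\Gamma_{\rig}(X)\to\cW^\bullet(X)$ is a quasi-isomorphism.
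\end{Proposition}

\begin{proof}
Suppose that $X=\Spec A$ is smooth. A Monsky-Washnitzer lift $B$ with a Frobenius lift has a map $\kappa:B\to W^\dagger(A)$, and the induced map $\Omega^\bullet_B\otimes\Q\to\cW^\bullet(A)$ is a quasi-isomorphism \cite[Proposition 3.2, Corollary 3.25]{DLZ11}. By \S\ref{morphism}, this map is $c$.

Rigid cohomology is invariant under finite universal homeomorphisms and satisfies the analogue of Proposition \ref{excision}(b). Both facts follow from (R2), since isomorphisms of $h$-sheaves can be tested on valuation rings $\mathcal V$ with algebraically closed fraction field \cite{GK15}. Indeed, a finite universal homeomorphism is bijective on $\mathcal V$-points. For an excision square, $X'(\mathcal V)\setminus Z'(\mathcal V)\to X(\mathcal V)\setminus Z(\mathcal V)$ is a $G$-torsor of sets, by the valuative criterion.

We can therefore apply Lemma \ref{induction} to the property that $c$ is a quasi-isomorphism on all open subsets. Every affine scheme is open in a projective one, so the proposition follows.
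\end{proof}

By Corollary \ref{underived}(b), for affine $X$ and $f\in\cO(X)$ the restriction map
\begin{equation}\label{inj}
\cW^i(X,V(f))\to\cW^i(X_f)
\end{equation}
is injective.

\begin{Lemma}\label{dlog}
Let $\alpha\in\cW^i(X,V(f))$. The form $\alpha\,d\log[f]$ on $X_f$ extends uniquely to an element $\alpha'\in\cW^{i+1}(X,V(f))$. It vanishes on every closed subscheme on which $\alpha$ vanishes. If $X$ has a chart with $f=x^u$, then the image of $\alpha'$ in $\cL^{i+1}$ or $\tilde\cL^{i+1}$ is $\alpha\,d\log u$.
\end{Lemma}

\begin{proof}
Embed $X$ in an affine space so that $f$ is the restriction of a coordinate $t$. By Proposition \ref{excision}(c), $\alpha$ lifts to a form $\beta$ on the affine space that vanishes on $V(t)$. All weights of $\beta$ have positive $t$-component. By (M), $\beta\,d\log t$ is then an overconvergent form without log poles, and it vanishes on $V(t)$. Let $\alpha'$ be its restriction to $X$.

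The last assertion follows by functoriality of the log de Rham-Witt complex. Uniqueness and the vanishing assertion follow from \eqref{inj}, applied to $X$ and to its closed subschemes.
\end{proof}

Let $\tau$ be a fine monoid with $\tau^{\gp}$ free, and let $\tau^\circ$ be the set of elements lying in no proper face. Put $\A_\tau=\Spec W[\tau][y_1,\dots,y_b]$. Let $\omega_\tau^\bullet$ be its absolute log de Rham complex, and let $I_\tau$ be the ideal generated by the $x^u$ with $u\in\tau^\circ$.

For a closed $k$-subscheme $X\subset\A_\tau$, put $\partial X=X\cap V(I_\tau)$. As a set, this is $X\cap V(x^v)$ for any $v\in\tau^\circ$. The construction of \S\ref{morphism} sends $I_\tau$ to functions vanishing on $\partial X$. By Lemma \ref{dlog}, it therefore defines a map
\[
c_\tau:R\Gamma(\tube X,I_\tau\omega_\tau^\bullet)\to\cW^\bullet(X,\partial X).
\]
By \eqref{inj}, this map is compatible with enlarging $\tau$ inside $\tau^{\gp}$ and pulling back $X$.

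\begin{Proposition}\label{toric}
The map $c_\tau$ is a quasi-isomorphism.
\end{Proposition}

\begin{proof}
Suppose first that $\tau=\N^r\oplus\Z^s$, and let $D_1,\dots,D_r$ be the boundary divisors. There is an exact sequence of complexes
\[
0\to I_\tau\omega^\bullet_\tau\to\Omega^\bullet_{\A_\tau}\to\bigoplus_a\Omega^\bullet_{D_a}\to\bigoplus_{a<a'}\Omega^\bullet_{D_a\cap D_{a'}}\to\cdots.
\]
Proposition \ref{excision}(c) gives the corresponding resolution of $\cW^\bullet(X,\partial X)$. Now apply Proposition \ref{nonlog} to each term.

In general, choose a projective toric resolution $\pi:\A'\to\A_\tau$, with reduced boundary ideal $I'$, and put $X'=\pi^{-1}X$. The affine toric charts of $\A'$ give a commutative square
\[
\begin{array}{ccc}
R\Gamma(\tube X,I_\tau\omega^\bullet_\tau)&\longrightarrow&\cW^\bullet(X,\partial X)\\
\downarrow&&\downarrow\\
R\Gamma(\tube{X'},I'\omega^\bullet_{\A'})&\longrightarrow&R\Gamma(X',\partial X';\cW^\bullet).
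\end{array}
\]
The bottom map is a quasi-isomorphism by the first case, and the right map by Proposition \ref{excision}(b). It remains to treat the left map.

Over $K$ we have $R\pi_*I'=I_{\tau^{\mathrm{sat}}}$. Indeed, these ideals are the canonical sheaves of $\A'$ and of the normalisation of $\A_\tau$, and normal toric singularities are rational \cite[I, \S3]{KKMS73}. The equality persists on dagger spaces. Over a dagger affinoid $U$, the standard \v Cech complex of $\pi^{-1}U\subset\PP^r_U$ is a direct limit of \v Cech complexes over strict neighbourhoods of $U$, and relative GAGA applies to these.

The sheaves $\omega_\tau^i$ are free and pull back to $\omega^i_{\A'}$. So the cone of the left map is $R\Gamma(\tube X,M\omega_\tau^\bullet)$, where $M=(I_{\tau^{\mathrm{sat}}}/I_\tau)\otimes K$. The module $M$ is supported on the boundary, and its weights are interior to the cone of $\tau$. Each piece $x^uK[\tau']$ of $M$ thus has $\tau'\neq\tau$ and $u\notin\tau'_\Q$. Its de Rham complex is contractible by \eqref{cartan}.
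\end{proof}

\section{Comparison with log-rigid cohomology}\label{comparison}

Fix a frame for $Y=\Spec A$. Let $\tau_1,\dots,\tau_m$ be the faces of $P$ that do not contain $\rho$, in order of nondecreasing dimension. For such a face $\tau$, the group $\tau^{\gp}$ injects into $L$. Choose a subgroup $E_\tau\subset L$ such that $\tau^{\gp}\oplus E_\tau$ has finite index in $L$.

Setting $x^u=0$ for $u\notin\tau$ defines a closed subscheme $\A_\tau\subset\mathfrak Z$. Put
\[
Y_\tau=Y\cap\A_\tau,\qquad Y^\circ_\tau=Y_\tau\setminus\partial Y_\tau,\qquad Y_{<j}=\bigcup_{l<j}Y_{\tau_l}.
\]
The strata $Y_\tau^\circ$ partition $Y$. Define
\[
\Fil^j=\mathrm{image}\bigl(\cW^\bullet(Y,Y_{<j})\otimes{\textstyle\bigwedge^\bullet}L\to\cL^\bullet(A,P)\bigr).
\]
Then $\Fil^1=\cL^\bullet(A,P)$ and $\Fil^{m+1}=0$.

\begin{Proposition}\label{filtration}
For $\tau=\tau_j$ there is an isomorphism of complexes, natural in the $k[P]$-algebra $A$,
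\[
\cW^\bullet(Y_\tau,\partial Y_\tau)\otimes{\textstyle\bigwedge^\bullet}E_\tau\xrightarrow{\ \sim\ }\Fil^j/\Fil^{j+1}.
\]
The same holds for $\tilde\cL^\bullet$, with $P^{\gp}$ in place of $L$. In particular, $R\Gamma(Y,\cL^i_Y)=\cL^i(A,P)$.
\end{Proposition}

\begin{proof}
Choose $v\in\tau^\circ$. As sets, $Y_{<j}\subset V(x^v)$ and $Y_\tau\cap Y_{<j}=Y_\tau\cap V(x^v)=\partial Y_\tau$. By Proposition \ref{excision}(c),
\[
\cW^\bullet(Y,Y_{<j})/\cW^\bullet(Y,Y_{<j+1})=\cW^\bullet(Y_\tau,\partial Y_\tau),
\]
and every class has a representative in $\cW^\bullet(Y,V(x^v))$. This defines the map. By Lemma \ref{dlog}, the image of $\cW^\bullet(Y,V(x^v))$ in $\cL^\bullet$ is stable under multiplication by $d\log\tau$. Since $L\otimes\Q=\tau_\Q\oplus(E_\tau\otimes\Q)$, the map is surjective.

For injectivity, write the index of $\tau^{\gp}\oplus E_\tau$ in $L$ as $p^se$ with $p\nmid e$. Consider
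\[
W_n\Omega^\bullet_{Y_\tau^\circ}\otimes{\textstyle\bigwedge^\bullet}E_\tau,
\]
with $d$, $F$ and $V$ acting on the first factor. Make it a $W_n(A)$-algebra by restriction followed by $\phi^s$. For $w\in P$, write $p^sew=w'+w''$ in $L$, with $w'\in\tau^{\gp}$ and $w''\in E_\tau$, and put
\[
\delta(w)=e^{-1}\bigl(d\log[x^{w'}]+w''\bigr).
\]
Then $\delta$ is additive, $\delta(\rho)=0$, $d\delta=0$ and $F\delta=\delta$. Moreover, $d([x^w]^{p^s})=[x^w]^{p^s}\delta(w)$. For $w\in\tau$ this holds because $\delta(w)=p^sd\log[x^w]$, and for $w\notin\tau$ both sides vanish.

We have thus defined a log $F$-$V$-procomplex over $(A,P)$. The universal property gives a map
\[
\cL^\bullet(A,P)\to\cW^\bullet(Y^\circ_\tau)\otimes{\textstyle\bigwedge^\bullet}E_\tau
\]
that kills $\Fil^{j+1}$. Its composite with the map of the proposition sends $\alpha\otimes\varepsilon$, for $\varepsilon\in\bigwedge^aE_\tau$, to $p^{sa}\phi^s(\alpha|_{Y_\tau^\circ})\otimes\varepsilon$. This composite is injective by \eqref{psi} and \eqref{inj}.

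The proof for $\tilde\cL^\bullet$ is the same. The last assertion follows from Proposition \ref{excision}(a).
\end{proof}

Let $\fn\subset K[P]/(x^\rho)$ be the nilradical. It is spanned by the $x^u$ such that $u$ lies in none of the $\tau_j$.

\begin{Theorem}\label{reduced}
The map $c$ induces a quasi-isomorphism
\[
R\Gamma(\tube Y,\omega^\bullet/\fn\omega^\bullet)\xrightarrow{\ \sim\ }\cL^\bullet(A,P).
\]
So the fibre of $c$ is $R\Gamma(\tube Y,\fn\omega^\bullet)$. It is killed by a power of $\phi$ that depends only on $P$ and $\rho$.
\end{Theorem}

\begin{proof}
Let $J_j\subset K[P]/(x^\rho)$ be the ideal spanned by the $x^u$ such that $u$ lies in no $\tau_l$ with $l<j$. Then $J_1$ is the unit ideal and $J_{m+1}=\fn$. For such a $u$, the Witt vector $[x^u]$ vanishes on $Y_{<j}$. So $c$ maps $J_j\omega^\bullet$ into $\Fil^j$, and in particular it kills $\fn\omega^\bullet$.

For $\tau=\tau_j$, the quotient $J_j/J_{j+1}$ is spanned by the $x^u$ with $u\in\tau^\circ$. Hence
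\[
(J_j/J_{j+1})\omega^\bullet=I_\tau\omega_\tau^\bullet\otimes{\textstyle\bigwedge^\bullet}E_\tau,
\]
a complex on the tube of $Y_\tau$ in $\A_\tau$. By Lemma \ref{dlog} and Proposition \ref{filtration}, the map induced by $c$ on this graded piece is $c_\tau\otimes1$. It is a quasi-isomorphism by Proposition \ref{toric}.

Finally, $\fn$ is generated by finitely many nilpotent monomials, so $\phi^s(\fn\omega^\bullet)=0$ for large $s$.
\end{proof}

It remains to decide when the fibre vanishes. Call a face $\tau$ not containing $\rho$ \emph{good} if no element of $P$ has a class in $L/\tau^{\gp}$ of finite order greater than $1$ and prime to $p$. For $\xi\in Y^\circ_\tau$ we have $\overline M_\xi=P/\tau$. So $(\ast)$ says that $\tau$ is good whenever $Y_\tau^\circ\ne\emptyset$.

\begin{Lemma}\label{acyclic}
Let $M=x^uK[\tau]$ be a piece of $\fn$, and let $X\subset Y$ be closed. Suppose that, as a set, $X\cap\A_\tau$ lies in the union of the $\A_{\tau'}$ for the good faces $\tau'\subset\tau$. Then $R\Gamma(\tube X,M\omega^\bullet)=0$.
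\end{Lemma}

\begin{proof}
Since $M$ is a subquotient of $\fn$, we have $\rho\notin\tau$, $u\notin\tau$ and $u+\tau\subset P\setminus(\rho+P)$. It follows that the class $\bar u\in L/\tau^{\gp}$ is nonzero. Otherwise $u+w=a\rho+w'$ with $w,w'\in\tau$ and $a\in\Z$. If $a>0$, then $u+w\in\rho+P$. If $a\le0$, then $u\in\tau$, because $\tau$ is a face. Both are impossible.

We may replace $X$ by $X\cap\A_\tau$ and work in $\A_\tau$. Choose generators $w_l$ of $\tau$, with corresponding variables $s_l$, and equations $g_a\in W[s,y]$ for $X$. The ring $\Gamma([X]_\eta,\cO)$ is the quotient of $K\langle s,y,z/\eta\rangle^\dagger$ by the binomial relations of $\tau$ and the elements $z_a-g_a$.

\emph{Case 1: the order of $\bar u$ is infinite or divisible by $p$.} There is a character $L/\tau^{\gp}\to\Q/\Z$ sending $\bar u$ to $1/p$. Lift it to $\ell:L\to\Q$. Then $\ell(\tau)\subset\Z$ and $|\ell(u)|=p$. On coefficients, $\nabla_\ell=\ell(u)+\partial$, where $\partial$ is induced by the derivation
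\[
\partial s_l=\ell(w_l)s_l,\qquad\partial y_j=0,\qquad\partial z_a=\partial g_a.
\]
This derivation preserves the ideal of relations. Let $d\geq1$ bound the degrees of the $g_a$. On the polydisc of radii $(\lambda,\lambda,\lambda\eta)$, with $\lambda>1$, the norm of $\partial$ is at most $\lambda^d/\eta$. For $\eta>1/p$ and $\lambda$ close to $1$, this is less than $p$. So a geometric series inverts $\nabla_\ell$. By \eqref{cartan}, $\Gamma([X]_\eta,M\omega^\bullet)$ is acyclic for all $\eta>1/p$.

\emph{Case 2: $\bar u$ has finite order $e>1$ prime to $p$.} Using Mayer-Vietoris for closed coverings, we may assume that $X\subset\A_{\tau'}$ for one good face $\tau'\subset\tau$.

No weight $w\in u+\tau$ lies in $\tau'_\Q$. If it did, its class in $L/\tau'^{\gp}$ would have finite order divisible by $e$. A multiple $p^aw\in P$ would then have order greater than $1$ and prime to $p$, although $\tau'$ is good.

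Choose the $g_a$ to be the variables $s_l$ with $w_l\notin\tau'$, together with polynomials in the other variables, and give $z_a$ the weight of $g_a$. The relations are then homogeneous for the grading by $L/\tau'^{\gp}$. Let $\ell_1,\dots,\ell_t$ be a basis of $\mathrm{Hom}(L/\tau'^{\gp},\Z)$. In weight $w$, take the first $a$ with $\ell_a(w)\ne0$, and use the homotopy $\ell_a(w)^{-1}\iota_{\ell_a}$.

The $p$-adic absolute value of $\ell_a(w)^{-1}$ is at most the real absolute value of the integer $\ell_a(w)$. The latter grows at most linearly with the degree of a monomial. So the homotopy preserves overconvergence, and it preserves the homogeneous relations. By \eqref{cartan}, it contracts $\Gamma([X]_\eta,M\omega^\bullet)$.

In both cases we conclude by taking $R\varprojlim_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Both conditions are local, so we may assume that $Y$ has a frame. Suppose that $(\ast)$ holds. Then Lemma \ref{acyclic} applies with $X=Y$ to every piece of $\fn$, and $c$ is a quasi-isomorphism by Theorem \ref{reduced}. The same holds on every affine open, so $\cR_Y\cong\cL_Y^\bullet$.

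Suppose that $(\ast)$ fails. Let $\tau$ be maximal among the faces that are not good and have $Y_\tau^\circ\ne\emptyset$. Invert $\tau$ in $P$ and in $A$. Now $\tau$ is the group of units of $P$, and every other face with nonempty stratum is good. Let $U\subset Y$ be an affine open, framed with the same $P$, and put $Z=U_\tau$.

We claim that
\begin{equation}\label{restrict}
R\Gamma(\tube U,\fn\omega^\bullet)\cong R\Gamma(\tube Z,\fn\omega^\bullet).
\end{equation}
It suffices to check this for a piece with face $\sigma$. If $U_\sigma=Z$ as sets, the two tubes agree on the support of the piece. Otherwise $\sigma$ contains a good face $\tau'$, and $Z\subset\A_{\tau'}$. All other points of $U_\sigma$ lie in good strata. So both sides vanish by Lemma \ref{acyclic}. This proves \eqref{restrict}.

Choose $u\in P$ whose class in $L/\tau$ has order $e>1$ prime to $p$. Subtract $\rho$ from it as often as possible, so that $u\notin\rho+P$. Then $x^u$ is a nonzero element of $\fn$. The subgroup $\tau+\Z u\subset L$ defines a $\mu_e$-torsor over $\A_\tau$. Let $Z'\to Z$ be its restriction, and let $\chi$ be the character by which $\mu_e$ acts on $x^u$.

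The equations of $Z$ can be chosen homogeneous for the grading by $P^{\gp}/\tau$. So the weights in $u+\tau$ give a direct summand of the right side of \eqref{restrict}. This summand is
\[
R\Gamma(\tube Z_{\A_\tau},x^u\Omega^\bullet)\otimes{\textstyle\bigwedge^\bullet}E_\tau
=R\Gamma_{\rig}(Z')^\chi\otimes{\textstyle\bigwedge^\bullet}E_\tau.
\]

If every $c_U$ were a quasi-isomorphism, then $R\Gamma_{\rig}(Z')^\chi$ would vanish for all these $Z$. By Mayer-Vietoris, it would vanish for all open $Z\subset Y_\tau$. Take a nonempty open $Z$ with $Z_{\mathrm{red}}$ smooth, and a closed point $\xi\in Z$. The cohomology of $Z'$ with support in the fibre over $\xi$ would have no $\chi$-part. But by (R3), after a finite extension of $k$, this cohomology is a sum of nonzero spaces indexed by the points of the fibre, and $\mu_e$ permutes these points freely. So it contains every character of $\mu_e$. This is a contradiction.
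\end{proof}

\begin{Remark}
If the log structure has charts only \'etale locally, define both sides by sheafifying \eqref{sheafify} in the \'etale topology. Condition $(\ast)$ still implies that $c_Y$ is a quasi-isomorphism, because this was proved on every affine scheme with a chart.
\end{Remark}

\section{The monodromy operator}

\begin{Proposition}\label{monodromy}
For every fine $Y$ there is an exact sequence
\[
0\to\cL_Y^\bullet[-1]\xrightarrow{\wedge\theta}\tilde\cL_Y^\bullet\to\cL_Y^\bullet\to0.
\]
Its connecting map $N$ satisfies $N\phi=p\phi N$, and it is compatible under $c$ with the monodromy operator of $\cR_Y$. On the fibre $\cK$ of $\cR_Y\to\cL_Y^\bullet$, the operator $N$ is an automorphism.
\end{Proposition}

\begin{proof}
We work locally, in a frame. In Proposition \ref{filtration} for $\tilde\cL^\bullet$, take the complement of $\tau^{\gp}$ to be the sum of $\Z\rho$ and a lift of $E_\tau$. The sequence
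\[
\tilde\cL^{i-2}\xrightarrow{\wedge\theta}\tilde\cL^{i-1}\xrightarrow{\wedge\theta}\tilde\cL^i\to\cL^i\to0
\]
is then exact on graded pieces, and hence exact. This gives the short exact sequence. The relation $N\phi=p\phi N$ follows from $\phi\theta=p\theta$. The comparison maps preserve $\theta$, so they map \eqref{sesrig} to this sequence.

By Theorem \ref{reduced}, the fibre of $N$ on $\cK$ is computed by $\fn\tilde\omega^\bullet$. A piece $x^uK[\tau]$ of $\fn$ has $u\in P\setminus\tau$. As $\tau$ is a face, $u$ is not in the span of $\tau$ in $P^{\gp}\otimes\Q$. So the absolute de Rham complex of each piece is contractible, by \eqref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Cover $Y$ by finitely many framed opens. By Theorem \ref{reduced}, $\cK$ lies in degrees $\geq0$, and a single power of $\phi$ kills all its cohomology sheaves. So $\phi$ is nilpotent on each $\mathbb H^q(Y,\cK)$. Since $\phi$ is bijective on $\cL^\bullet_Y$, the connecting maps $\mathbb H^q(Y,\cL^\bullet_Y)\to\mathbb H^{q+1}(Y,\cK)$ vanish. We get exact sequences
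\[
0\to\mathbb H^q(Y,\cK)\to H^q_{\logrig}(Y/\mathfrak S_0)\to\mathbb H^q(Y,\cL_Y^\bullet)\to0.
\]

Let $H^q_{\mathrm{nil}}$ be the left term, and let $H^q_{\mathrm{bij}}$ be the image of a large power of $\phi$ on the middle term. Then $H^q_{\mathrm{bij}}$ maps isomorphically onto the right term. Both subspaces are stable under $\phi$ and $N$. By Proposition \ref{monodromy}, $N$ is bijective on $H^q_{\mathrm{nil}}$.

The right term is finite dimensional. For framed $Y$ this follows from Propositions \ref{filtration} and \ref{nonlog} and (R1), and in general by Mayer-Vietoris. The relation $N\phi=p\phi N$ shows that $N$ lowers slopes by one. So $N$ is nilpotent on $H^q_{\mathrm{bij}}$.
\end{proof}

\section{Comparison with the usual Hyodo-Kato complex in the proper case}

\begin{proof}[Proof of Theorem \ref{proper}]
Put $\hat\cW^i=W\Omega^i\otimes\Q$ and $\hat\cL^i=W\omega^i\otimes\Q$. The complex $R\Gamma(X,\hat\cW^i)$ is the fibre of $1-R$ on $\Q\otimes\prod_nR\Gamma(X,W_n\Omega^i)$. So Corollary \ref{underived} gives Proposition \ref{excision} and \eqref{inj} for $\hat\cW^i$.

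For a chart, the maps $W_n\Omega_A^\bullet\otimes\bigwedge^\bullet L\to W_n\omega^\bullet$ are surjective. They are also surjective on the kernels of $R$ \cite[Proposition 3.6]{Mat17}, and hence in the limit. Lemma \ref{dlog} and Proposition \ref{filtration} therefore hold for the completed complexes, with the same proofs.

We first show, for every proper scheme $X$, that
\begin{equation}\label{GAGA}
H^q(X,\cW^i)\cong H^q(X,\hat\cW^i),
\end{equation}
and that this space is finite dimensional with slopes in $[i,i+1)$. For projective $X$, the isomorphism follows from \eqref{1-R} and Lemma \ref{growth}(b) with $\cE=\cO$ and $h=1$. The assertions on dimension and slopes hold for smooth projective $X$ \cite[II.3]{Ill79}. They extend to all projective $X$ by Lemma \ref{induction} and excision. Chow's lemma, excision and induction on the dimension then give all these assertions for proper $X$.

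Now let $Y$ be a proper fine log scheme. By Propositions \ref{filtration} and \ref{excision}(c), both $\cL^i$ and $\hat\cL^i$ are insensitive to nilpotents and satisfy Mayer-Vietoris for closed coverings. So we may assume that $Y$ is integral, with generic point $\xi$. Let $Z$ be the complement of a dense open set on which $\overline M$ is constant. By induction on the dimension, it suffices to treat $\ker(\cL^i_Y\to\cL^i_Z)$ and its completed analogue.

Put $\cW^a_{Y,Z}=\ker(\cW^a_Y\to\cW^a_Z)$. In a frame, let $\tau$ be the face with $\xi\in Y_\tau^\circ$. Proposition \ref{filtration} identifies $\ker(\cL^\bullet_Y\to\cL^\bullet_Z)$ with $\cW^\bullet_{Y,Z}\otimes\bigwedge^\bullet E_\tau$. Filter this kernel globally by the images of $\cW_{Y,Z}^{\geq a}\otimes\bigwedge^\bullet M_Y^{\gp}$. By Lemma \ref{dlog}, the graded pieces in degree $i$ are
\[
\cW^a_{Y,Z}\otimes{\textstyle\bigwedge^{i-a}}\bigl(\overline M_\xi^{\gp}/\Z\rho\bigr),
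\]
and $\phi$ acts on the second factor by $p^{i-a}$. The same description holds for the completed complexes.

Applying \eqref{GAGA} to $Y$ and $Z$ gives $H^q(Y,\cL^i)\cong H^q(Y,\hat\cL^i)$. It also shows that this space is finite dimensional with slopes in $[i,i+1)$. These intervals are disjoint, so the spectral sequence
\[
E_1^{iq}=H^q(Y,\cL^i)\Longrightarrow\mathbb H^{i+q}(Y,\cL^\bullet)
\]
degenerates. Theorem \ref{main}(a) completes the proof.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[Ber97]{Ber97} P. Berthelot, \emph{Finitude et puret\'e cohomologique en cohomologie rigide}, Invent. Math. \textbf{128} (1997).

\bibitem[BBE07]{BBE07} P. Berthelot, S. Bloch, H. Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007).

\bibitem[Bes00]{Bes00} A. Besser, \emph{Syntomic regulators and $p$-adic integration I}, Israel J. Math. \textbf{120} (2000).

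\bibitem[CT03]{CT03} B. Chiarellotto, N. Tsuzuki, \emph{Cohomological descent of rigid cohomology for \'etale coverings}, Rend. Sem. Mat. Univ. Padova \textbf{109} (2003).

\bibitem[DAd]{DAd} M. D'Addezio, \emph{Edged crystalline cohomology}, preprint.

\bibitem[DLZ11]{DLZ11} C. Davis, A. Langer, T. Zink, \emph{Overconvergent de Rham-Witt cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem[DLZ12]{DLZ12} C. Davis, A. Langer, T. Zink, \emph{Overconvergent Witt vectors}, J. reine angew. Math. \textbf{668} (2012).

\bibitem[dJ97]{dJ97} A. J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier \textbf{47} (1997).

\bibitem[EM19]{EM19} V. Ertl, L. E. Miller, \emph{Witt differentials in the $h$-topology}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[GK15]{GK15} O. Gabber, S. Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015).

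\bibitem[GL20]{GL20} O. Gregory, A. Langer, \emph{Overconvergent de Rham-Witt cohomology for semistable varieties}, M\"unster J. Math. \textbf{13} (2020); arXiv:1711.09943, whose numbering we use.

\bibitem[Gro00]{Gro00} E. Grosse-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. reine angew. Math. \textbf{519} (2000).

\bibitem[Gro02]{Gro02} E. Grosse-Kl\"onne, \emph{Finiteness of de Rham cohomology in rigid analysis}, Duke Math. J. \textbf{113} (2002).

\bibitem[Gro05]{Gro05} E. Grosse-Kl\"onne, \emph{Frobenius and monodromy operators in rigid analysis, and Drinfel'd's symmetric space}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[HS18]{HS18} K. Hirayama, A. Shiho, \emph{On comparison between relative log de Rham-Witt cohomology and relative log crystalline cohomology}, arXiv:1803.09245.

\bibitem[Ill79]{Ill79} L. Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12} (1979).

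\bibitem[IKN05]{IKN05} L. Illusie, K. Kato, C. Nakayama, \emph{Quasi-unipotent logarithmic Riemann-Hilbert correspondences}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005).

\bibitem[KKMS73]{KKMS73} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339} (1973).

\bibitem[KST18]{KST18} M. Kerz, F. Strunk, G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. \textbf{211} (2018).

\bibitem[LZ04]{LZ04} A. Langer, T. Zink, \emph{De Rham-Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu \textbf{3} (2004).

\bibitem[Law18]{Law18} N. Lawless, \emph{A comparison of overconvergent Witt de-Rham cohomology and rigid cohomology on smooth schemes}, arXiv:1810.10059.

\bibitem[LS07]{LS07} B. Le Stum, \emph{Rigid cohomology}, Cambridge Tracts in Math. \textbf{172} (2007).

\bibitem[Mat17]{Mat17} H. Matsuue, \emph{On relative and overconvergent de Rham-Witt cohomology for log schemes}, Math. Z. \textbf{286} (2017).

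\bibitem[Mor16]{Mor16} M. Morrow, \emph{Pro cdh-descent for cyclic homology and $K$-theory}, J. Inst. Math. Jussieu \textbf{15} (2016).

\bibitem[Ste76]{Ste76} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976).

\bibitem[Tsu03]{Tsu03} N. Tsuzuki, \emph{Cohomological descent of rigid cohomology for proper coverings}, Invent. Math. \textbf{151} (2003).

\end{thebibliography}
\end{document}
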